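\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}

\title[Well-Posedness in Critical Spaces]
{A Short Proof of the Pr\"uss--Wilke Theorem\\
on Quasilinear Parabolic Equations in Critical Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\noindent
We give a short proof of the local well-posedness theorem of Pr\"uss and Wilke \cite[Theorem 1.2]{PrWi17}. It rests on the observation that a critical nonlinearity obeys the same pointwise estimate as the quasilinear term, and hence needs no treatment of its own. Section 1 states the theorem and compares the argument with earlier ones, and Section 2 contains the proof. In Section 3 we show by an example that one endpoint case of the original formulation requires the amendment made later in \cite{PSW18}.

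\section{The Simplification}

Throughout, $X_1\hookrightarrow X_0$ is a dense embedding of Banach spaces, $1<p<\infty$, and $\mu\in(1/p,1]$. We put $\theta=\mu-1/p$, and write $X_{\gamma,\mu}=(X_0,X_1)_{\theta,p}$ for the trace space and $X_s=(X_0,X_1)_s$, $0<s<1$, for the complex interpolation spaces. The norms of $X_0$, $X_1$, $X_{\gamma,\mu}$ are abbreviated to $|\cdot|_0$, $|\cdot|_1$, $|\cdot|_\gamma$, and $\bar B(x,R)$ is a closed ball in $X_{\gamma,\mu}$. As usual, $u\in L_{p,\mu}$ means $t^{1-\mu}u\in L_p$, and $u\in H^1_{p,\mu}$ means $u,\dot u\in L_{p,\mu}$. We set
\begin{align*}
\EE_{0,\mu}(0,T)&=L_{p,\mu}((0,T);X_0),\\
\EE_{1,\mu}(0,T)&=H^1_{p,\mu}((0,T);X_0)\cap L_{p,\mu}((0,T);X_1),
\end{align*}
the intersection being equipped with the sum of the two norms. The problem under study is
\begin{equation}\label{qpp}
\dot u+A(u)u=F_1(u)+F_2(u),\; t>0,\quad u(0)=u_1.
\end{equation}
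Given an open set $V_\mu\subset X_{\gamma,\mu}$, the hypotheses of \cite{PrWi17} read as follows.

\medskip

\noindent
{\bf (H1)} $A:V_\mu\to\cB(X_1,X_0)$ and $F_1:V_\mu\to X_0$ are locally Lipschitz.

\medskip

\noindent
{\bf (H2)} There are $m\in\NN$, $\beta\in(\theta,1)$, $\beta_j\in[\theta,\beta]$ and $\rho_j\geq0$ such that $F_2$ maps $V_\mu\cap X_\beta$ into $X_0$, with
$$|F_2(x)-F_2(y)|_0\leq C\sum_{j=1}^m\big(1+|x|_{X_\beta}^{\rho_j}+|y|_{X_\beta}^{\rho_j}\big)|x-y|_{X_{\beta_j}}.$$
The constant $C$ is allowed to depend on a bound for $|x|_\gamma$ and $|y|_\gamma$.

\medskip

\noindent
{\bf (H3)} $\rho_j(\beta-\theta)+(\beta_j-\theta)\leq 1-\theta$ for $j=1,\ldots,m$.

\medskip

\noindent
An index $j$ is \emph{critical} if equality holds in {\bf (H3)}, and \emph{subcritical} if not.

\begin{remark}\label{rem}\mbox{}
\begin{enumerate}
\item If $j$ is critical and $\beta_j=\theta$, then $X_{\beta_j}$ in {\bf (H2)} is to be read as $X_{\gamma,\mu}$. This proviso is missing in the preprint version of \cite{PrWi17}. Pr\"uss, Simonett and Wilke impose it, for every $j$ with $\beta_j=\theta$, when they restate the theorem in \cite[Section 1]{PSW18}. We need it for critical $j$ only, and there the theorem is false without it; see Proposition \ref{endpoint}.
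\item In \cite{PrWi17} there is a further Condition {\bf (S)}, which asks that $X_0$ be a UMD space and that $H^1_q(\RR;X_0)\cap L_q(\RR;X_1)\hookrightarrow H^{1-s}_q(\RR;X_s)$ for all $s\in(0,1)$ and $q\in(1,\infty)$. We do not assume it.
\end{enumerate}
\end{remark}

\begin{theorem}\label{main}
Assume {\bf (H1)}, {\bf (H2)}, {\bf (H3)}. Let $u_0\in V_\mu$, and let $A_0:=A(u_0)$ have maximal $L_p$-regularity. Then there are $T,\varepsilon,c>0$, depending on $u_0$, with the following properties. The ball $\bar B(u_0,\varepsilon)$ lies in $V_\mu$, for every $u_1$ in this ball \eqref{qpp} has exactly one solution
$$u(\cdot,u_1)\in\EE_{1,\mu}(0,T)\cap C([0,T];V_\mu),$$
and
$$|u(\cdot,u_1)-u(\cdot,u_2)|_{\EE_{1,\mu}(0,T)}\leq c|u_1-u_2|_\gamma,\quad u_1,u_2\in\bar B(u_0,\varepsilon).$$
\end{theorem}

\noindent
To explain the idea, write \eqref{qpp} as $\dot u+A_0u=G(u)$, where
$$G(x)=(A_0-A(x))x+F_1(x)+F_2(x),\quad x\in V_\mu\cap X_1.$$
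The three hypotheses will be used only to verify the following condition.

\medskip

\noindent
{\bf (G)} For each $\delta>0$ there are $R,K>0$ such that $\bar B(u_0,R)\subset V_\mu$ and
$$|G(x)-G(y)|_0\leq\delta|x-y|_1+K(1+|x|_1+|y|_1)|x-y|_\gamma$$
for all $x,y\in X_1\cap\bar B(u_0,R)$.

\medskip

\noindent
For $F_2=0$ this is the estimate behind the classical contraction argument of Cl\'ement and Li \cite{ClLi93} and its weighted version by K\"ohne, Pr\"uss and Wilke \cite{KPW10}. The point is that {\bf (H3)}, equality included, makes $F_2$ satisfy it as well. Since the $X_1$-norms enter {\bf (G)} linearly, one can simply take the $L_{p,\mu}$-norm of both sides.

Earlier proofs estimate $F_2$ separately, in spaces of functions of time. LeCrone, Pr\"uss and Wilke \cite{LPW14} treated subcritical indices, for which one gains a power of $T$. For a critical index, Pr\"uss and Wilke \cite{PrWi17} pass by H\"older's inequality to two auxiliary Lebesgue spaces with new exponents and weights. They control these by {\bf (S)}, Sobolev embedding and Hardy's inequality, and refer to \cite{LPW14} for the rest of the argument. The removal of {\bf (S)} is due to Hyt\"onen, van Neerven, Veraar and Weis \cite[Chapter 18]{HNVW23}; cf.\ the account in \cite[Section 1.3]{AgVe25}. There the auxiliary spaces remain, but are controlled by interpolation between $X_{\gamma,\mu}$ and $X_1$. Theewis and Veraar \cite{ThVe26} have recently extended the theory to terms which are singular in time. The proof below has no auxiliary spaces and no second exponent or weight. It does not split off functions with vanishing trace, and its uniqueness part does not restart the equation at a positive time.

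The individual tools are known. The interpolation inequality \eqref{int} serves to estimate $F_2$ in \cite{LPW14,PSW18,HNVW23}, and LeCrone and Simonett \cite{LeSi20} apply it pointwise in time to critical indices, in the setting of continuous maximal regularity. Following interpolation by Young's inequality is a familiar step in energy estimates, from the two-dimensional Navier-Stokes equations \cite{LiPr59} to the critical variational setting \cite{AgVe24}. Including the supremum of the trace norm in the solution norm is also standard, see e.g.\ \cite{ThVe26}, and so is the continuity argument in Step 3. Our contributions, which we have not seen elsewhere, are the reduction of Theorem \ref{main} to {\bf (G)} and the example in Section 3.

\section{Proof of the Main Result}

We quote two standard facts. The first is the linear theory of Pr\"uss and Simonett \cite[Proposition 3.1 and Theorem 3.2]{PrSi04}. The space $\EE_{1,\mu}(0,\tau)$ embeds into $C([0,\tau];X_{\gamma,\mu})$, so it is complete under
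$$\|w\|_\tau:=|w|_{\EE_{1,\mu}(0,\tau)}+\max_{0\leq t\leq\tau}|w(t)|_\gamma.$$
For $x\in X_{\gamma,\mu}$ and $f\in\EE_{0,\mu}(0,\tau)$, the problem $\dot w+A_0w=f$, $w(0)=x$, has a unique solution $w\in\EE_{1,\mu}(0,\tau)$, and
\begin{equation}\label{MR}
\|w\|_\tau\leq M\big(|x|_\gamma+|f|_{\EE_{0,\mu}(0,\tau)}\big).
\end{equation}
The constant $M\geq1$ is independent of $\tau\in(0,1]$, as one sees by extending $f$ by zero. The second fact is the interpolation inequality
\begin{equation}\label{int}
|z|_{X_s}\leq C|z|_\gamma^{1-a}|z|_1^{a},\quad z\in X_1,\quad \theta<s<1,\quad a=\frac{s-\theta}{1-\theta},
\end{equation}
which follows from $(X_{\gamma,\mu},X_1)_{a,1}=(X_0,X_1)_{s,1}\hookrightarrow X_s$; see \cite[Theorems 3.5.3 and 4.7.1]{BeLo76}.

\medskip

\noindent
{\bf Step 1. Condition (G).}
Let $\delta>0$. Choose $R$ so small that $\bar B(u_0,R)\subset V_\mu$, and that on this ball $A$ and $F_1$ have a Lipschitz constant $L$ with $LR\leq\delta/2$. For $x,y\in X_1\cap\bar B(u_0,R)$ put
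$$z=x-y,\quad N=1+|x|_1+|y|_1.$$
The contribution of $A$ and $F_1$ to $G(x)-G(y)$ satisfies
\begin{equation}\label{AF}
\big|(A_0-A(x))z+(A(y)-A(x))y+F_1(x)-F_1(y)\big|_0\leq\frac{\delta}{2}|z|_1+LN|z|_\gamma.
\end{equation}

We turn to $F_2$. If $\beta_j=\theta$ for a subcritical $j$, we increase $\beta_j$ slightly, which preserves {\bf (H2)} and {\bf (H3)}. In view of Remark \ref{rem}(1), \eqref{int} is now available for $s=\beta$ and for every $s=\beta_j$. Denote the corresponding exponents by $\alpha,\alpha_j\in[0,1)$. Then {\bf (H3)} says that $\rho_j\alpha\leq1-\alpha_j$. As $|x|_\gamma$ and $|y|_\gamma$ are bounded and $N\geq1$, we get
$$1+|x|_{X_\beta}^{\rho_j}+|y|_{X_\beta}^{\rho_j}\leq CN^{\rho_j\alpha}\leq CN^{1-\alpha_j}.$$
Hence {\bf (H2)}, \eqref{int} and Young's inequality yield
\begin{equation}\label{F2}
|F_2(x)-F_2(y)|_0\leq C\sum_{j=1}^m\big(N|z|_\gamma\big)^{1-\alpha_j}|z|_1^{\alpha_j}
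\leq\frac{\delta}{2}|z|_1+C_\delta N|z|_\gamma.
\end{equation}
Adding \eqref{AF} and \eqref{F2} gives {\bf (G)}.

\medskip

\noindent
{\bf Step 2. Existence and Lipschitz dependence.}
Take $R$ and $K$ from {\bf (G)} for $\delta=1/(2M)$, and set
$$r=\min\Big\{\frac R2,\frac{\delta}{3K}\Big\},\quad \varepsilon=\frac{r}{8M},\quad u_*(t)=e^{-tA_0}u_0.$$
Then $\bar B(u_0,\varepsilon)\subset V_\mu$ and $u_*\in\EE_{1,\mu}(0,1)$. By {\bf (G)}, the map $G$ is continuous on $X_1\cap\bar B(u_0,R)$ for the norm of $X_1$. This set is nonempty by density, and fixing $y$ in it we see that $|G(x)|_0\leq C(1+|x|_1)$ there. So $G(u)\in\EE_{0,\mu}(0,\tau)$ whenever $u\in\EE_{1,\mu}(0,\tau)$ has values in $\bar B(u_0,R)$. We may therefore fix $T\in(0,1]$ so small that
$$\max_{0\leq t\leq T}|u_*(t)-u_0|_\gamma\leq r,\quad
\big|1+2|u_*|_1\big|_{L_{p,\mu}(0,T)}\leq r,\quad
|G(u_*)|_{\EE_{0,\mu}(0,T)}\leq\varepsilon.$$

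For $0<\tau\leq T$ let
$$\BB_\tau=\{u\in\EE_{1,\mu}(0,\tau):\ \|u-u_*\|_\tau\leq r\}.$$
Any $u,v\in\BB_\tau$ have values in $\bar B(u_0,R)$, and $1+|u|_1+|v|_1$ has norm at most $3r$ in $L_{p,\mu}(0,\tau)$. Taking $L_{p,\mu}$-norms in {\bf (G)}, we obtain
\begin{equation}\label{Lip}
\begin{split}
|G(u)-G(v)|_{\EE_{0,\mu}(0,\tau)}
&\leq\delta|u-v|_{L_{p,\mu}((0,\tau);X_1)}+3Kr\max_{[0,\tau]}|u-v|_\gamma\\
&\leq\delta\|u-v\|_\tau.
\end{split}
\end{equation}
For $u_1\in\bar B(u_0,\varepsilon)$ and $u\in\BB_\tau$, let $w=\Phi(u_1,u)$ solve $\dot w+A_0w=G(u)$, $w(0)=u_1$. By \eqref{MR} and \eqref{Lip},
\begin{equation}\label{self}
\|\Phi(u_1,u)-u_*\|_\tau\leq M\big(|u_1-u_0|_\gamma+|G(u_*)|_{\EE_{0,\mu}(0,\tau)}+\delta r\big)\leq\frac34r,
\end{equation}
and, if also $u_2\in\bar B(u_0,\varepsilon)$ and $v\in\BB_\tau$,
\begin{equation}\label{contr}
\|\Phi(u_1,u)-\Phi(u_2,v)\|_\tau\leq M|u_1-u_2|_\gamma+\frac12\|u-v\|_\tau.
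\end{equation}
Thus $\Phi(u_1,\cdot)$ is a strict contraction of $\BB_T$ into itself, and its fixed point $u(\cdot,u_1)$ is the only solution of \eqref{qpp} in $\BB_T$. Inserting two fixed points into \eqref{contr} gives the Lipschitz estimate, with $c=2M$.

\medskip

\noindent
{\bf Step 3. Uniqueness.}
Let $v\in\EE_{1,\mu}(0,T)\cap C([0,T];V_\mu)$ be any solution of \eqref{qpp} with $u_1\in\bar B(u_0,\varepsilon)$. The function $\varphi(\tau)=\|v-u_*\|_\tau$ is continuous on $(0,T]$, and $\varphi(0+)=|u_1-u_0|_\gamma<r$. If $\varphi(\tau)=r$ for some $\tau$, then $v\in\BB_\tau$ and $v=\Phi(u_1,v)$ on $(0,\tau)$, so that \eqref{self} gives $r\leq3r/4$. This is absurd. Hence $\varphi(T)<r$, so $v\in\BB_T$ and $v=u(\cdot,u_1)$. \qed

\section{The Endpoint Case}

This section is not needed for the proof. Its purpose is to show that the proviso in Remark \ref{rem}(1) cannot be dropped, even for semilinear equations in Hilbert spaces.

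Let $\ell_q^s$ be the space of sequences $x=(x_k)_{k\geq1}$ with $(2^{ks}x_k)\in\ell_q$, let $e_k$ be the unit vectors, and let $De_k=2^ke_k$. We take $p=4$ and $\mu=1$, so that $\theta=3/4$, and
$$X_i=\ell_2^i\times\ell_2^i\times\CC,\quad i=0,1,\qquad A(u)\equiv A_0={\rm diag}(D,D,1),\qquad F_1=0.$$
The operator $A_0$ is selfadjoint and positive definite in $X_0$, with domain $X_1$. Hence it has maximal $L_p$-regularity, and {\bf (S)} holds by the mixed derivative theorem; see \cite[Theorem 3.5.7 and Section 4.5]{PrSi16}. By \cite[Section 5.6]{BeLo76} we have, with equivalent norms,
$$X_s=\ell_2^s\times\ell_2^s\times\CC,\qquad V_\mu:=X_{\gamma,\mu}=\ell_4^{3/4}\times\ell_4^{3/4}\times\CC.$$
Put $\beta=7/8$ and
$$F_2(x,y,\zeta)=(0,0,g(x,y)),\qquad g(x,y)=|x|_{\ell_2^\beta}^2\min\{1,|y|_{\ell_2^\theta}\}.$$
Then
$$|g(x,y)-g(\bar x,\bar y)|\leq|x|_{\ell_2^\beta}^2|y-\bar y|_{\ell_2^\theta}
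+\big(|x|_{\ell_2^\beta}+|\bar x|_{\ell_2^\beta}\big)|x-\bar x|_{\ell_2^\beta}.$$
So {\bf (H2)} holds with $(\rho_1,\beta_1)=(2,\theta)$ and $(\rho_2,\beta_2)=(1,\beta)$, if $X_{\beta_1}$ is read as the complex interpolation space. Both indices satisfy {\bf (H3)} with equality.

\begin{proposition}\label{endpoint}
In this example there is $u_0\in X_{\gamma,\mu}$ for which the conclusion of Theorem \ref{main} fails for all $T,\varepsilon,c>0$.
\end{proposition}

\begin{proof}
Let $a_k=1/i$ if $k=2^i$ with $i\geq1$, and $a_k=0$ otherwise. Define
$$\xi=\sum_{k\geq1}a_k2^{-3k/4}e_k,\qquad \eta_n=n^{-1/2}\sum_{k=1}^n2^{-3k/4}e_k.$$
Then $u_0=(\xi,0,0)$ and $u^{(n)}=(\xi,\eta_n,0)$ belong to $X_{\gamma,\mu}$, and $|u^{(n)}-u_0|_\gamma\leq Cn^{-1/4}$. Suppose the conclusion holds, and let $n$ be so large that $u^{(n)}\in\bar B(u_0,\varepsilon)$ and $2^{-n}\leq T$. The first two components of \eqref{qpp} are linear and $g(\cdot,0)=0$, so $w_n=u(\cdot,u^{(n)})-u(\cdot,u_0)$ satisfies
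$$\dot w_n+A_0w_n=\big(0,0,g(e^{-tD}\xi,e^{-tD}\eta_n)\big).$$
For $0<t\leq2^{-n}$ we have $|e^{-tD}\xi|_{\ell_2^\beta}\geq e^{-1}a_n2^{n/8}$ and $|e^{-tD}\eta_n|_{\ell_2^\theta}\geq e^{-1}$. The last component on the right is therefore at least $e^{-3}a_n^22^{n/4}$ on this interval, and so
$$e^{-3}a_n^2\leq|\dot w_n+A_0w_n|_{L_4((0,T);X_0)}\leq C|w_n|_{\EE_{1,\mu}(0,T)}\leq Cn^{-1/4}.$$
For $n=2^i$ this gives $i^{-2}\leq C2^{-i/4}$, which is false for large $i$.
\end{proof}

\end{document}
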